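\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\uE}{\underline{\mathrm{E}}}
\newcommand{\uB}{\underline{\mathrm{B}}}
\newcommand{\Nul}{\mathbf{P}}
\newcommand{\W}{W_{\infty}}
\DeclareMathOperator{\map}{map}

\begin{document}

\title[The class equation and proper bundles]{The class equation and the
homotopy type of the classifying space for proper bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flores proved that if the classifying space $\uB G$ for proper bundles of a
discrete group $G$ has a finite-dimensional model, then it is the
nullification of $\B G$ with respect to $\bigvee_p\B\Z/p$. We give a short
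proof. Apart from Miller's theorem for groups of prime order, which the
statement itself implies, it uses only elementary algebraic topology. The main
step is an explicit chain contraction obtained from the class equation.
\end{abstract}

\maketitle

\section{Introduction}

Every discrete group $G$ acts on a $G$-CW-complex $\uE G$ with finite isotropy
groups, in such a way that the fixed set of each finite subgroup is
contractible. These conditions determine $\uE G$ up to $G$-homotopy
equivalence. The orbit space $\uB G=\uE G/G$ is the classifying space for
proper $G$-bundles of Baum, Connes and Higson \cite{BCH}. By a \emph{model}
for $\uB G$ we mean any CW-complex homotopy equivalent to it.

In 2005, Flores showed that $\uB G$ can often be recovered from $\B G$ by
means of a nullification functor, in the sense of Bousfield \cite{Bousfield}
and Dror Farjoun \cite{DF}. The purpose of this note is to give a simpler
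proof of his result (\cite{Flores05}, Theorem 3.2):

\medskip
\noindent\textbf{Theorem \ref{main}.} \textsl{Put $\W=\bigvee_p\B\Z/p$, with
one summand for each prime. If $G$ is a discrete group and $\uB G$ has a
finite-dimensional model, then $\Nul_{\W}\B G\simeq\uB G$.}
\medskip

The proof in \cite{Flores05} builds $\uE G$ as the nerve of a Grothendieck
construction, writes $\B G$ as a homotopy colimit over the orbit category by
Thomason's theorem, and moves the nullification inside this colimit. It then
needs to know that $\Nul_{\W}\B H$ is contractible for finite $H$. This is
imported from \cite{Flores07}, where nullifications of $\B H$ are described
through Bousfield--Kan completion (see \cite{CF} for a later treatment through
homological localization). Finally, Miller's theorem \cite{Miller} shows that
$\uB G$ is $\W$-null.

We keep this last step, which is unavoidable (Remark \ref{needed}), and prove
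everything else directly. A finite group with nontrivial centre is reduced to
a central quotient. A nontrivial finite group $H$ with trivial centre acts
without a global fixed point both on $H$, by translation, and on
$H\smallsetminus\{1\}$, by conjugation. The sizes of these two sets differ by
one. This fact yields a contractible $H$-complex with smaller isotropy groups
and contractible orbit space. A single cell-by-cell lemma then gives both the
induction on $|H|$ and the passage to infinite groups.

The inductive scheme is not new. Its closest antecedent is the reduction from
finite groups to groups of prime order in section 9 of \cite{Miller}. As we
recall that reduction, it settles $p$-groups first, and then passes to the
other groups by an argument of Hopkins, which uses a contractible complex made
of cosets of proper subgroups. Induction through centralizers and central
quotients appears in Dwyer's work \cite{Dwyer}, where it rests on the
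centralizer decomposition. Our contribution is the complex of Proposition
\ref{model} with its explicit contraction, which we have not seen used for
this purpose. With it the argument needs no Sylow theory, no transfer and no
prime-by-prime homology calculation. Nor does it use homotopy colimits,
completions, or any property of nullification beyond the definition.

Section 2 constructs the complex. Section 3 contains the lemma, the case of
finite groups and the main theorem, in this order. Spaces and mapping spaces
are compactly generated throughout.

\section{A useful complex for groups with trivial centre}

We start from the usual construction of $\E G$ (\cite{Hatcher}, Example 1B.7),
applied to an arbitrary $G$-set.

\begin{defn}
For a nonempty $G$-set $S$, let $\E S$ be the $\Delta$-complex with one
$n$-simplex $[s_0,\dots,s_n]$ for each element of $S^{n+1}$, the faces being
obtained by deleting entries. The group $G$ acts diagonally.
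\end{defn}

The space $\E S$ is contractible: fix $t\in S$, and slide each point of
$[s_0,\dots,s_n]$ linearly to the first vertex of $[t,s_0,\dots,s_n]$. It is a
$G$-CW-complex, and the isotropy group of an interior point of
$[s_0,\dots,s_n]$ is the intersection of the stabilizers of the $s_i$. The
quotient $\E S/G$ is the $\Delta$-complex whose simplices are the orbits of
simplices of $\E S$.

\begin{prop}\label{model}
Let $G\neq\{1\}$ be a finite group with trivial centre. There is a
contractible $G$-CW-complex $X$ such that every isotropy group is a proper
subgroup of $G$ and $X/G$ is contractible.
\end{prop}

\begin{proof}
Let $S_+$ be the set $G$ with the action by left translation, and let $S_-$ be
the set $G\smallsetminus\{1\}$ with the action by conjugation. Put
$X=\E(S_+\sqcup S_-)$. The stabilizer of a vertex is either trivial or the
centralizer of a nontrivial element, so all isotropy groups are proper. By the
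theorems of Hurewicz and Whitehead, it remains to show that the connected
complex $X/G$ is acyclic and simply connected.

Consider the augmented integral simplicial chain complex of $X$, generated in
degree $-1$ by the empty tuple. For each tuple $\sigma$ define
$$
h(\sigma)=\sum_{t\in S_+}[t,\sigma]-\sum_{t\in S_-}[t,\sigma].
$$
From $\partial[t,\sigma]=\sigma-[t,\partial\sigma]$ we get
$$
\partial h+h\partial=(|S_+|-|S_-|)\,\mathrm{id}=\mathrm{id}.
$$
Since $G$ permutes each of $S_+$ and $S_-$, the operator $h$ is equivariant.
It therefore descends to the coinvariants, which form the augmented chain
complex of $X/G$. Hence $\widetilde H_*(X/G;\Z)=0$.

Now fix a vertex $s$ of $X$. An edge loop in $X/G$ based at the image of $s$
lifts, one edge at a time, to a path from $s$ to $gs$ for some $g\in G$. The
element $g$ fixes a vertex $t$: take $t=g\in S_-$ if $g\neq1$, and any vertex
if $g=1$. As $X$ is contractible, the lifted path is homotopic, relative to
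its ends, to the path that runs backwards along $[t,s]$ and then forwards
along $[t,gs]=g[t,s]$. These two edges have the same image in $X/G$, so the
loop is nullhomotopic.
\end{proof}

\begin{rem}
The last paragraph is a special case of Armstrong's description of the
fundamental group of an orbit space \cite{Armstrong}. Written orbit by orbit,
the identity $|S_+|-|S_-|=1$ is the class equation of $G$. For the symmetric
group on three letters it reads $6-3-2=1$.
\end{rem}

\section{$\uB G$ as a nullification of $\B G$}

For a discrete group $G$ and a $G$-CW-complex $X$, we write
$$
q\colon \E G\times_G X\longrightarrow X/G
$$
for the projection. If $X$ is contractible, then $\E G\times X$ is a free
contractible $G$-CW-complex, so the source of $q$ is a model for $\B G$.
Taking $X=\uE G$ gives the canonical map $\B G\to\uB G$.

\begin{defn}
Let $A$ be a connected CW-complex. A space $Y$ is \emph{$A$-null} if the
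inclusion of the constant maps $Y\to\map(A,Y)$ is a weak equivalence. A map of
CW-complexes $K\to L$ is a \emph{$\Nul_A$-equivalence} if
$\map(L,Y)\to\map(K,Y)$ is a weak equivalence for all $A$-null $Y$. An
\emph{$A$-nullification} of $K$ is a $\Nul_A$-equivalence $K\to\Nul_AK$ whose
target is an $A$-null CW-complex.
\end{defn}

Nullifications always exist \cite{Bousfield,DF}. They are unique up to
homotopy equivalence, because $\Nul_AK$ represents the functor $[K,-]$ on the
homotopy category of $A$-null CW-complexes.

Whether $Y$ is $A$-null depends only on the homotopy types of $A$ and $Y$.
Evaluation at a base vertex is a fibration $\map(A,Y)\to Y$, left inverse to
the inclusion of the constants. So $Y$ is $A$-null exactly when the pointed
mapping space $\map_*(A,Y)$ is weakly contractible for every base point of
$Y$. Since $\map_*(\W,Y)=\prod_p\map_*(\B\Z/p,Y)$, it follows that
\begin{equation}\label{wedge}
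Y\text{ is $\W$-null}\iff Y\text{ is $\B\Z/p$-null for every prime }p.
\end{equation}

The one deep result we quote is the following case of Theorem A of
\cite{Miller}. It is used only at the end of the proof of Theorem \ref{main}.

\begin{thm}[Miller]\label{miller}
If $p$ is a prime and $K$ is a connected finite-dimensional CW-complex, then
$\map_*(\B\Z/p,K)$ is weakly contractible.
\end{thm}

Our lemma is an instance of the standard argument behind the equivariant
Whitehead theorem (see \cite{tD}, II.2). We include the proof.

\begin{lem}\label{cells}
Let $G$ be a discrete group and $X$ a $G$-CW-complex. If a space $Y$ is
$\B H$-null for every isotropy group $H$ of $X$, then
$$
q^*\colon\map(X/G,Y)\longrightarrow\map(\E G\times_GX,Y)
$$
is a weak equivalence.
\end{lem}

\begin{proof}
Let $G$ act on $M=\map(\E G,Y)$ by $(g\varphi)(e)=\varphi(g^{-1}e)$, and
regard $Y$ as the subspace of constant maps. The exponential law identifies
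$q^*$ with the inclusion of spaces of equivariant maps
$$
\map_G(X,Y)\subseteq\map_G(X,M).
$$
Thus we have to show, for each $n\geq0$, that a $G$-map $X\times D^n\to M$
which sends $X\times\partial D^n$ into $Y$ is $G$-homotopic, relative to
$X\times\partial D^n$, to a map into $Y$.

The complex $X\times D^n$ is obtained from $X\times\partial D^n$ by attaching
cells $G/H\times D^m$, where $H$ is an isotropy group of $X$. A $G$-map from
such a cell to $M$ is the same as a map from $D^m$ to $M^H=\map(\E G/H,Y)$.
As $\E G/H$ is a model for $\B H$, the inclusion $Y\subseteq M^H$ is a weak
equivalence by hypothesis. Hence every map $(D^m,\partial D^m)\to(M^H,Y)$ can
be deformed into $Y$ relative to $\partial D^m$. We do this for the cells of
dimension $m=0,1,2,\dots$ in turn, each time extending the deformation by the
equivariant homotopy extension property. Running the $m$-th deformation during
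the interval $[1-2^{-m},1-2^{-m-1}]$ gives the required $G$-homotopy, since it
is eventually stationary on each skeleton.
\end{proof}

We can now deal with finite groups. Note that no finiteness condition is
imposed on $Y$.

\begin{thm}\label{finite}
Let $G$ be a finite group, and let $Y$ be a space which is $\B\Z/p$-null for
every prime $p$ dividing $|G|$. Then $Y$ is $\B G$-null.
\end{thm}

\begin{proof}
We use induction on $|G|$, the case of the trivial group being clear. For
$G\neq\{1\}$, choose a contractible $G$-CW-complex $X$ as follows.
\begin{itemize}
\item If the centre of $G$ is nontrivial, take a central subgroup $C$ of prime
order and put $X=\E(G/C)$. Every isotropy group equals $C$, and
$X/G=\B(G/C)$.
\item If the centre is trivial, take $X$ as in Proposition \ref{model}. Every
isotropy group is proper, and $X/G$ is contractible.
\end{itemize}
In both cases, by hypothesis or by induction, $Y$ is $(X/G)$-null and is
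$\B H$-null for every isotropy group $H$. Together with Lemma \ref{cells},
this shows that both maps in
$$
Y\longrightarrow\map(X/G,Y)\stackrel{q^*}{\longrightarrow}
\map(\E G\times_GX,Y)
$$
are weak equivalences. Their composite is the inclusion of the constants, and
$\E G\times_GX$ is a model for $\B G$.
\end{proof}

A second application of the lemma gives the main result.

\begin{thm}\label{main}
Put $\W=\bigvee_p\B\Z/p$, with one summand for each prime. If $G$ is a
discrete group and $\uB G$ has a finite-dimensional model, then the canonical
map $\B G\to\uB G$ is a $\W$-nullification. In particular,
$\Nul_{\W}\B G\simeq\uB G$.
\end{thm}

\begin{proof}
By \eqref{wedge} and Theorem \ref{finite}, a $\W$-null space is $\B H$-null
for every finite group $H$. The isotropy groups of $\uE G$ are finite, so
Lemma \ref{cells} shows that $\B G\to\uB G$ is a $\Nul_{\W}$-equivalence. Its
target is homotopy equivalent to a connected finite-dimensional CW-complex,
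and is therefore $\W$-null by Theorem \ref{miller} and \eqref{wedge}.
\end{proof}

The same argument recovers the variants in \cite{Flores05} which drop the
dimension hypothesis or use fewer primes.

\begin{cor}
Let $G$ be any discrete group, and let $A=\bigvee_{p\in\pi}\B\Z/p$, where the
set of primes $\pi$ contains all those dividing the order of a finite subgroup
of $G$. Then $\Nul_A\B G\simeq\Nul_A\uB G$. Consequently,
$\Nul_A\B G\simeq\uB G$ if and only if $\uB G$ is $A$-null.
\end{cor}

\begin{proof}
As in \eqref{wedge}, an $A$-null space is $\B\Z/p$-null for all $p\in\pi$. By
Theorem \ref{finite} and Lemma \ref{cells}, the map $\B G\to\uB G$ is a
$\Nul_A$-equivalence. So the composite $\B G\to\uB G\to\Nul_A\uB G$ is an
$A$-nullification.
\end{proof}

\begin{rem}\label{needed}
Any proof of Theorem \ref{main} must either quote Theorem \ref{miller} or
reprove it. Indeed, Leary and Nucinkis \cite{LN} showed that every connected
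CW-complex $K$ is homotopy equivalent to $\uB G$ for some discrete group $G$.
If $K$ is finite-dimensional, Theorem \ref{main} gives
$K\simeq\Nul_{\W}\B G$. Hence $K$ is $\W$-null, and by \eqref{wedge} this is
the assertion of Theorem \ref{miller}.
\end{rem}

\end{document}
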